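\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\N}{\mathbb{N}}
\newcommand{\Ns}{\mathbb{N}^{*}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\dtv}{\mathrm{d}_{\mathrm{TV}}}
\newcommand{\tl}{\tilde\lambda}
\newcommand{\tm}{\tilde\mu}
\newcommand{\ps}[2]{\langle #1,#2\rangle_{\pi}}

\title{A short proof of the sharp quasi-stationary asymptotics for birth-and-death processes}
\author{Claude}
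\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider birth-and-death processes of logistic type with a large carrying capacity $K$. Chazottes, Collet and M\'el\'eard found the sharp asymptotics of the maximal eigenvalue of the killed generator and of its eigenvector, and hence of the mean time to extinction under the quasi-stationary distribution. They did so by matching two perturbative solutions of the eigenvalue equation.

We give a short and self-contained proof, under the same assumptions and with smaller error terms. It rests on one observation: the inverse of the generator is an explicit rank-one operator of exponentially large norm, plus a remainder of norm $\cO(\log K)$. We also recover their bound on the spectral gap, their rate of convergence to the quasi-stationary distribution and their Gaussian approximation.
\end{abstract}

\tableofcontents

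\section{Introduction}

Consider a population which, when it has $n$ individuals, gains one at rate $\lambda_n$ and loses one at rate $\mu_n$, where
\begin{equation}\label{rates}
\lambda_n=n\,\tl\Big(\frac nK\Big),\qquad \mu_n=n\,\tm\Big(\frac nK\Big)
\end{equation}
and $K$ is a large parameter. Births dominate below a density $x_*$ and deaths dominate above it. The example to keep in mind is the logistic process, in which $\tl$ is constant and $\tm$ is affine. Such a population dies out almost surely, but it may first spend a very long time near $x_*K$. This long phase is described by the quasi-stationary distribution $\nu$, which is built from the eigenvector $\varphi$ attached to the maximal eigenvalue $-\rho_0$ of the killed generator $L$. Under $\nu$, the mean time to extinction is $1/\rho_0$.

The main theorem of Chazottes, Collet and M\'el\'eard \cite[Theorem 3.2]{CCM} says that $\rho_0$ is asymptotic to an explicit multiple of $\sqrt K e^{-cK}$, and that $\varphi$ is uniformly and exponentially close to an explicit sequence $V$. Their proof solves $Lf=-\rho f$ perturbatively on each side of $x_*K$, estimates the derivatives of both solutions in $\rho$, and locates the value of $\rho$ at which they match. A separate Poincar\'e inequality bounds the spectral gap.

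We prove this theorem, and the other theorems of \cite{CCM}, with no matching and no Poincar\'e inequality. No result of \cite{CCM} is used. The relative error on $\rho_0$ goes down from $(\log K)^3/\sqrt K$ to $1/\sqrt K$, and the error on $\varphi$ from $\rho_0K\log K$ to $\rho_0\log K$.

Asymptotics of the mean time to extinction from a given state can be found in \cite{DSS,SS,Foxall}. The work \cite{CCM} was continued in \cite{CCM2}, for several types of individuals, and in \cite{CCM3}, which identifies the limit of the whole spectrum and so goes beyond the gap estimate proved here. Matching is also the method of the recent paper \cite{HYZ} on populations with an Allee effect.

The work closest in spirit to our proof is that of Bovier, Eckhoff, Gayrard and Klein \cite{BEGK}. They showed, for metastable reversible chains, that small eigenvalues are close to inverse mean exit times and eigenvectors are close to hitting probabilities, with errors governed by the chain killed at the metastable points. The mean time to reach either $0$ or a reference state is likewise central in Barbour and Pollett \cite{BP}. The formula for $L^{-1}$ is classical and underlies the variational bounds of Chen \cite{Chen}. For the qualitative spectral theory, see also \cite{GMZ,DM}. From \cite{CCM} we borrow the use of the trapezoidal rule in Lemma \ref{lem:const} and the plan of Section \ref{sec:tv}.

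The method is as follows. With respect to the reversible weights $\pi$, the Green operator $G=-L^{-1}$ has kernel $u_{n\wedge m}$, where $u$ is the scale function. Let $u_*$ be the value of $u$ at $\lfloor x_*K\rfloor$. The sequence $V$ is $u\wedge u_*$, and
\[
0\le u_{n\wedge m}-\frac{V_nV_m}{u_*}\le |u_m-u_*|.
\]
So $G$ lies within $\tau=\sum_m\pi_m|u_m-u_*|$ of a rank-one operator with range $\R V$. It follows at once that $1/\rho_0=u_*\sum_n\pi_n+\cO(\tau)$, that $\varphi=V+\cO(\rho_0\tau)$, and that all other eigenvalues of $G$ are at most $\tau$. What remains is to evaluate the three explicit sums $u_*$, $\sum_n\pi_n$ and $\tau$, which is done in the Appendix.

\section{Standing assumptions and notations}

We work under the assumptions of \cite{CCM}. The functions $\tl,\tm$ on $\R_+$ are positive, differentiable and nondecreasing. Setting
\[
h=\log\frac{\tm}{\tl},\qquad H(x)=\int_{x_*}^x h(s)\,\mathrm ds,
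\]
we assume the following.
\begin{itemize}
\item[(A1)] $\tl(0)>\tm(0)$, and $\tl(x)/\tm(x)\to0$ as $x\to\infty$.
\item[(A2)] $\tl$ and $\tm$ coincide at exactly one point $x_*$, and $\tl'(x_*)\ne\tm'(x_*)$.
\item[(A3)] $\int_{x_*/2}^\infty \frac{\mathrm dx}{x\tm(x)}<\infty$ and $\sup\tm'/\tm<\infty$.
\item[(A4)] $h$ is increasing and twice differentiable, and $\sup_x(1+x^2)|h''(x)|<\infty$.
\item[(A5)] For each $K$, $\pi_n\mu_n^2\to0$ as $n\to\infty$, with $\pi_n$ as in \eqref{def}.
\end{itemize}
By (A2) and (A4), $H''(x_*)=h'(x_*)>0$. We set
\[
n_*=\lfloor x_*K\rfloor,\qquad \sigma^2=\frac1{H''(x_*)},\qquad
c=\int_0^{x_*}\log\frac{\tl(x)}{\tm(x)}\,\mathrm dx>0,\qquad q=\frac{\tm(0)}{\tl(0)}<1.
\]
For $n\in\Ns=\{1,2,\dots\}$ let
\begin{equation}\label{def}
r_n=\prod_{j=1}^{n-1}\frac{\mu_j}{\lambda_j},\qquad
\pi_n=\frac1{\mu_nr_n}=\frac1{\lambda_nr_{n+1}},\qquad
u_n=\sum_{j=1}^nr_j,\qquad V_n=u_{n\wedge n_*}.
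\end{equation}
Thus $r_1=u_1=1$, and $u$ is the sequence called $u^0$ in \cite{CCM}. We write $r_*,\pi_*,u_*,\mu_*$ for the values at $n=n_*$, and we put
\[
Z=\sum_{n\ge1}\pi_n,\qquad \tau=\sum_{n\ge1}\pi_n|u_n-u_*|,\qquad
g_n=\exp\Big(-\frac{(n-n_*)^2}{2K\sigma^2}\Big).
\]
Sequences are real and are extended by $f_0=0$. The space $\ell^2(\pi)$ has scalar product $\ps f{f'}=\sum_n\pi_nf_nf'_n$, and $\cD$ is the subspace of finitely supported sequences. For an arbitrary sequence $f$ we write
\[
(\cL f)_n=\lambda_n(f_{n+1}-f_n)-\mu_n(f_n-f_{n-1}),\qquad n\ge1.
\]

Let $(X_t)$ be the process with rates \eqref{rates}, let $T_m$ be its hitting time of $m$, and let $P_t(n,m)=\PP_n(X_t=m)$ for $n,m\in\Ns$. We use three textbook facts \cite{Anderson,MV}. Since $u_n\to\infty$, the process does not explode and is absorbed at $0$ almost surely. It is reversible: $\pi_nP_t(n,m)=\pi_mP_t(m,n)$. It obeys the forward equation: $P_tf=f+\int_0^tP_s\cL f\,\mathrm ds$ for $f\in\cD$.

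All estimates are for $K\ge K_0$. The threshold $K_0$, the constants $C$ (which vary from line to line) and the constants in $\cO(\cdot)$ depend only on $\tl$ and $\tm$. Bounded values of $K$ are discussed in Remark \ref{rem:small}.

\section{Statements of the main results}

The statements are numbered like their counterparts in \cite{CCM}.

\subsection{The generator and its inverse}

\begin{theorem}\label{thm:op}
Let $K>1$. The formula
\[
(Gf)_n=\sum_{m\ge1}u_{n\wedge m}\,\pi_mf_m
\]
defines a compact, self-adjoint, positive definite operator on $\ell^2(\pi)$. The restriction of $\cL$ to $\cD$ is closable, its closure is $L=-G^{-1}$, and $e^{tL}=P_t$. The spectrum of $L$ consists of simple eigenvalues $0>-\rho_0>-\rho_1>\cdots$. The eigenvector $\varphi$ for $-\rho_0$, normalized by $\varphi_1=1$, is nondecreasing.
\end{theorem}

This is proved in Section \ref{sec:op}. It shows that $L$, $\rho_0$, $\rho_1$ and $\varphi$ are the objects studied in \cite{CCM}, where the same normalization of $\varphi$ is used.

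\subsection{The largest eigenvalue, its eigenvector and the spectral gap}

Here is the main theorem.

\begin{theorem}\label{thm:main}
We have
\[
\rho_0=\Bigg(\sqrt{\frac{\lambda_1}{\mu_1}}-\sqrt{\frac{\mu_1}{\lambda_1}}\Bigg)
\frac{\sqrt{KH''(x_*)}\;x_*\tl(x_*)}{\sqrt{2\pi}}\;e^{-cK}
\bigg(1+\cO\Big(\frac1{\sqrt K}\Big)\bigg)
\]
and
\[
\sup_{n\in\Ns}|\varphi_n-V_n|\le C\rho_0\log K.
\]
\end{theorem}

\begin{theorem}\label{thm:gap}
There is $d>0$, independent of $K$, such that $\rho_1-\rho_0\ge d/\log K$.
\end{theorem}

These are proved in Sections \ref{sec:main} and \ref{sec:gap}.

\subsection{Quasi-stationary distribution and mean time to extinction}

\begin{proposition}
The probability measure $\nu_n=\pi_n\varphi_n/\ps\varphi\un$ is quasi-stationary, and $\PP_\nu(T_0>t)=e^{-\rho_0t}$.
\end{proposition}

\begin{proof}
For $A\subseteq\Ns$, self-adjointness of $P_t$ gives
$\PP_\nu(X_t\in A)=\ps\varphi{P_t\un_A}/\ps\varphi\un=e^{-\rho_0t}\nu(A)$.
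\end{proof}

There is no other quasi-stationary distribution \cite{vD}. We shall not need this fact, which for large $K$ also follows from \eqref{yaglom} below. Since $\EE_\nu[T_0]=1/\rho_0$, Theorem \ref{thm:main} gives the following.

\begin{corollary}
We have
\[
\EE_\nu[T_0]=\frac{\sqrt{2\pi}\;e^{cK}\,\big(1+\cO(K^{-1/2})\big)}
{\big(\sqrt{\lambda_1/\mu_1}-\sqrt{\mu_1/\lambda_1}\,\big)\sqrt{KH''(x_*)}\;x_*\tl(x_*)}.
\]
\end{corollary}

\subsection{Rate of convergence and Gaussian approximation}

The total variation distance $\dtv$ between probability measures is half their $\ell^1$ distance.

\begin{theorem}\label{thm:tv}
Let $\alpha_n=V_n/u_*$. There are $a,c_1>0$, independent of $K$, such that, with $E(t)=e^{-at}+e^{c_1K}e^{-\rho_1t/2}$, we have for all $n\in\Ns$ and $t\ge0$
\begin{align}
\dtv\big(\PP_n(X_t\in\cdot\,),\,\alpha_n\nu+(1-\alpha_n)\delta_0\big)
&\le C\sqrt K\log K\,e^{-cK}+(1-e^{-\rho_0t})+CE(t),\label{mixture}\\
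\dtv\bigg(\frac{P_t(n,\cdot)}{P_t(n,\Ns)},\,\nu\bigg)&\le Ce^{\rho_0t}E(t).\label{yaglom}
\end{align}
In particular $\nu$ is the Yaglom limit.
\end{theorem}

\begin{theorem}\label{thm:gauss}
Let $\Gamma^K$ be the probability measure on $\Ns$ proportional to $(g_n)$. Its normalizing constant is $\sigma\sqrt{2\pi K}+\cO(1)$, and $\dtv(\nu,\Gamma^K)\le C/\sqrt K$.
\end{theorem}

These are proved in Sections \ref{sec:tv} and \ref{sec:gauss}.

\section{Proof of Theorem \ref{thm:op}}\label{sec:op}

Here $K$ is fixed. By (A1), $r_{n+1}/r_n\to\infty$, so $u_n/r_n$ is bounded. Hence $\pi_nu_n$ is at most a multiple of $1/\mu_n$, which is summable by (A3). In particular $Z$ and $\tau$ are finite. Since $u_{n\wedge m}^2\le u_nu_m$, the symmetric operator $G$ is Hilbert--Schmidt.

By \eqref{def},
\[
\pi_n(\cL f)_n=\frac{f_{n+1}-f_n}{r_{n+1}}-\frac{f_n-f_{n-1}}{r_n}.
\]
For $f_n=u_{n\wedge m}$ the right-hand side is $\un_{\{n+1\le m\}}-\un_{\{n\le m\}}=-\un_{\{n=m\}}$. Therefore $\cL Gv=-v$ for all $v\in\ell^2(\pi)$, and $G$ is injective. Summation by parts gives, for $f\in\cD$ and any sequence $v$,
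\begin{equation}\label{parts}
\ps{\cL f}v=\ps f{\cL v}=-\sum_{n\ge1}\frac{(f_n-f_{n-1})(v_n-v_{n-1})}{r_n}.
\end{equation}
Taking $v_n=u_{n\wedge m}$ we get $G\cL f=-f$. So the graph of $\cL|_{\cD}$ is $\{(-Gv,v):v\in\cL\cD\}$.

The space $\cL\cD$ is dense. Indeed, a vector orthogonal to it solves $\cL v=0$, so it is a multiple of $u$. But $u\notin\ell^2(\pi)$, because $\pi_nu_n^2\ge\pi_nr_n^2=1/(\pi_n\mu_n^2)\to\infty$. Hence the closure of $\cL|_\cD$ is the self-adjoint operator $L=-G^{-1}$. Moreover $\ps v{Gv}\ge0$ on $\cL\cD$ by \eqref{parts}, so $G$ is positive definite.

The eigenvalues are simple because a solution of $\cL f=-\rho f$ is determined by $f_1$. As the kernel of $G$ is positive, if $f$ maximizes $\ps f{Gf}$ on the unit sphere then so does $|f|$. Hence $\varphi\ge0$, and $\varphi=\rho_0G\varphi$ is nondecreasing because $u$ is.

Finally, by reversibility $(P_t)$ is a semigroup of self-adjoint contractions of $\ell^2(\pi)$. By the forward equation it is strongly continuous and its generator extends $\cL|_\cD$. This generator is then a self-adjoint extension of $L$, so it equals $L$. \qed

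\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{The Green operator is almost of rank one}

Write
\begin{equation}\label{split}
Gf=\frac{\ps Vf}{u_*}\,V+Rf.
\end{equation}

\begin{proposition}\label{prop:R}
The operator $R$ preserves nonnegativity, and its norm is at most $\tau$ both on $\ell^\infty$ and on $\ell^2(\pi)$.
\end{proposition}

\begin{proof}
We have $(Rf)_n=\sum_mR(n,m)\pi_mf_m$, with the symmetric kernel
\[
R(n,m)=u_{n\wedge m}-\frac{V_nV_m}{u_*}=
\begin{cases}
u_{n\wedge m}\,(u_*-u_{n\vee m})/u_*&\text{if }n,m\le n_*,\\
u_{n\wedge m}-u_*&\text{if }n,m\ge n_*,\\
0&\text{otherwise.}
\end{cases}
\]
In each case $0\le R(n,m)\le|u_m-u_*|$. So $\sum_mR(n,m)\pi_m\le\tau$, which is the bound on $\ell^\infty$. By Cauchy--Schwarz, $(Rf)_n^2\le\tau\sum_mR(n,m)\pi_mf_m^2$. Multiplying by $\pi_n$, summing over $n$ and using symmetry, we get $\|Rf\|_\pi^2\le\tau^2\|f\|_\pi^2$.
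\end{proof}

\subsection{The eigenvalue}

The norm of $G$ on $\ell^2(\pi)$ is $1/\rho_0$, and that of the rank-one term in \eqref{split} is $\|V\|_\pi^2/u_*$. By Proposition \ref{prop:R} these differ by at most $\tau$. Also
\[
0\le u_*Z-\frac{\|V\|_\pi^2}{u_*}=\sum_n\pi_n(u_*-V_n)\,\frac{u_*+V_n}{u_*}\le2\tau.
\]
Therefore
\begin{equation}\label{eigenvalue}
\Big|\frac1{\rho_0}-u_*Z\Big|\le3\tau.
\end{equation}
Lemmas \ref{lem:tau}, \ref{lem:gauss} and \ref{lem:const} of the Appendix give $\tau\le C\log K$ and
\[
u_*Z=u_*\cdot\pi_*\cdot\frac Z{\pi_*}
=\frac1{1-q}\cdot\frac{\sqrt q\,e^{cK}}{Kx_*\tl(x_*)}\cdot\sigma\sqrt{2\pi K}\,
\bigg(1+\cO\Big(\frac1{\sqrt K}\Big)\bigg).
\]
Since $(1-q)/\sqrt q=q^{-1/2}-q^{1/2}$ and $\mu_1/\lambda_1=e^{h(1/K)}=q+\cO(1/K)$, the formula for $\rho_0$ follows.

\subsection{The eigenvector}

We now know that $\rho_0\tau\le1/2$ for large $K$. By \eqref{split}, the equation $\varphi=\rho_0G\varphi$ reads
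\[
\varphi=bV+\rho_0R\varphi
\]
for some $b>0$. Evaluating at $n=1$ gives $b=1-\rho_0(R\varphi)_1\le1$. By Proposition \ref{prop:R}, $\varphi=b\sum_{j\ge0}(\rho_0R)^jV$ in $\ell^2(\pi)$, and the $j$-th term of the series is bounded by $2^{-j}u_*$. Hence $\|\varphi\|_\infty\le2u_*$. Now
\[
\varphi-V=\rho_0R\varphi-\rho_0(R\varphi)_1\,V
\]
is a difference of two sequences with values in $[0,2u_*^2\rho_0\tau]$. So
\[
\|\varphi-V\|_\infty\le2u_*^2\rho_0\tau\le C\rho_0\log K,
\]
and the theorem is proved. \qed

\begin{remark}
Formula \eqref{split} is the usual decomposition of a Green function at the first visit to $n_*$: the operator $R$ is the Green operator of the process killed on $\{0,n_*\}$. The series for $\varphi$ is the expansion in powers of $\rho_0$ of the identity $\varphi_n/\varphi_{n_*}=\EE_n[e^{\rho_0T_{n_*}};T_{n_*}<T_0]$ of Jacka and Roberts (see \cite[Proposition 1]{DM}). Neither fact was needed above.
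\end{remark}

\begin{remark}\label{rem:small}
The results of \cite{CCM} are worded for all $K>1$ but proved for large $K$. Some restriction is necessary, since the prefactor of $\rho_0$ vanishes at $K=1/x_*$. In Theorem \ref{thm:main} any $K_0>\max(1,1/x_*)$ will do. To see this, it suffices to bound $\rho_0$, $1/\rho_0$ and $\|\varphi\|_\infty$ on a bounded range of $K$. There the argument of Section \ref{sec:op} shows that $\sum_n\pi_nu_n$ converges uniformly, and $\pi_1\le1/\rho_0\le\sum_n\pi_nu_n$. Fix $N$ such that $\rho_0\sum_{m>N}\pi_mu_m\le1/2$ on this range. Split the kernel of $G$ into $u_{n\wedge m\wedge N}$ and a remainder lying in $[0,u_m\un_{\{m>N\}}]$. Since $\rho_0\ps\varphi\un=\varphi_1=1$, the same geometric series gives $\|\varphi\|_\infty\le2u_N$.
\end{remark}

\section{Proof of Theorem \ref{thm:gap}}\label{sec:gap}

The plane spanned by the first two eigenvectors contains a unit vector $f$ orthogonal to $V$. By \eqref{split} and Proposition \ref{prop:R},
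\[
\frac1{\rho_1}\le\ps f{Gf}=\ps f{Rf}\le\tau.
\]
As $\rho_0\tau\le1/2$, we get $\rho_1-\rho_0\ge1/(2\tau)\ge d/\log K$. \qed

\section{Proof of Theorem \ref{thm:tv}}\label{sec:tv}

\subsection{Preliminary estimates}

If $p,p'$ are nonzero, nonnegative, summable sequences, the triangle inequality through $p/\|p'\|_1$ gives
\begin{equation}\label{normalize}
\dtv\Big(\frac p{\|p\|_1},\frac{p'}{\|p'\|_1}\Big)\le\frac{\|p-p'\|_1}{\|p'\|_1}.
\end{equation}
We know from Sections \ref{sec:op} and \ref{sec:main} that $1\le\varphi_n\le C$ and $1/C\le\rho_0Z\le C$. Hence
\begin{equation}\label{flat}
\sum_n\pi_n|\varphi_n-u_*|\le Z\|\varphi-V\|_\infty+\tau\le C\log K.
\end{equation}
Let $\beta_n=\varphi_n\ps\varphi\un/\|\varphi\|_\pi^2$, so that $1/C\le\beta_n\le C$. By \eqref{flat},
\[
\bigg|\frac{u_*\ps\varphi\un}{\|\varphi\|_\pi^2}-1\bigg|
=\frac{|\ps\varphi{u_*\un-\varphi}|}{\|\varphi\|_\pi^2}\le\frac{C\log K}Z\le C\rho_0\log K.
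\]
Together with Theorem \ref{thm:main}, this yields
\begin{equation}\label{beta}
\|\beta-\alpha\|_\infty\le C\rho_0\log K\le C\sqrt K\log K\,e^{-cK}.
\end{equation}

Next let $N=2n_*$ and $T=\inf\{t\ge0:X_t\le N\}$. The sequence $w=G\un$ is nondecreasing and $\cL w=-\un$. For $n>N$, apply Dynkin's formula to $w$ at time $T\wedge T_M\wedge t$ and let $M,t\to\infty$. With Lemma \ref{lem:tau} we obtain
\[
\EE_n[T]\le w_n-w_N\le\sum_{m>N}\pi_m(u_m-u_*)\le C_0,
\]
where $C_0$ does not depend on $n$ or $K$. So $\PP_n(T>2C_0)\le1/2$ for all $n$. Iterating with the Markov property gives
\begin{equation}\label{descent}
\sup_n\PP_n(T>t/2)\le2e^{-at},\qquad a=\frac{\log2}{4C_0}.
\end{equation}

\subsection{End of the proof}

For $A\subseteq\Ns$, the orthogonal projection of $\un_A$ on $\varphi^\perp$ is $f=\un_A-\nu(A)\beta$. Thus $\|f\|_\infty\le C$ and $\|P_sf\|_\pi\le e^{-\rho_1s}\sqrt Z$. We have $Z\le e^{CK}$, and $1/\pi_m=\mu_mr_m\le e^{CK}$ for $m\le N$, because $\tm$ and $h$ are bounded on $[0,2x_*]$. So there is $c_1>0$ such that
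\[
|(P_sf)_m|\le\frac{\|P_sf\|_\pi}{\sqrt{\pi_m}}\le e^{c_1K}e^{-\rho_1s},\qquad 1\le m\le N.
\]
By the strong Markov property, for every $n\ge1$,
\[
(P_tf)_n=\EE_n\big[(P_{t-T}f)_{X_T};\,T\le t/2\big]+\EE_n\big[f_{X_t};\,T>t/2\big].
\]
Since $1\le X_T\le N$, the previous bound and \eqref{descent} give
\begin{equation}\label{core}
\big|P_t(n,A)-e^{-\rho_0t}\beta_n\nu(A)\big|=|(P_tf)_n|\le CE(t).
\end{equation}
The left-hand side of \eqref{mixture} equals $\sup_{A\subseteq\Ns}|P_t(n,A)-\alpha_n\nu(A)|$, since a set containing $0$ may be replaced by its complement. So \eqref{mixture} follows from \eqref{core}, \eqref{beta} and $\alpha_n\le1$. Inequality \eqref{yaglom} follows from \eqref{core} and \eqref{normalize} with $p=P_t(n,\cdot)$ and $p'=e^{-\rho_0t}\beta_n\nu$. Its right-hand side tends to $0$ as $t\to\infty$, because $\rho_0<\min(a,\rho_1/2)$ for large $K$. \qed

\section{Proof of Theorem \ref{thm:gauss}}\label{sec:gauss}

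The measure $\nu$ is proportional to $p_n=\pi_n\varphi_n/(\pi_*u_*)$. By \eqref{flat} and Lemmas \ref{lem:gauss} and \ref{lem:const},
\[
\|p-g\|_1\le\frac{C\log K}{\pi_*u_*}+\sum_n\Big|\frac{\pi_n}{\pi_*}-g_n\Big|\le C,
\qquad \|g\|_1=\sigma\sqrt{2\pi K}+\cO(1).
\]
Now apply \eqref{normalize}. \qed

\section{Appendix: estimates of three explicit sums}

This section uses only the assumptions and the definitions \eqref{def}. For $n\ge1$ we write
\[
k=n-n_*,\qquad \varepsilon_k=\frac{|k|}K+\frac{|k|^3}{K^2},\qquad s_n=\log\frac{r_n}{r_*}.
\]
We have $s_{n_*}=0$ and $s_{n+1}-s_n=h(n/K)$. Since $h$ is increasing, \emph{the sequence $s$ is convex}.

\begin{lemma}\label{lem:s}
There are $\kappa>0$ and $k_0\ge1$, independent of $K$, such that
\begin{align}
s_n&=\frac{k^2}{2K\sigma^2}+\cO(\varepsilon_k)&&\text{for all }n\ge1,\label{taylor}\\
s_n&\ge\kappa\min(k^2/K,\,|k|)&&\text{if }|k|\ge k_0.\label{lower}
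\end{align}
\end{lemma}

\begin{proof}
Since $h(x_*)=0$, $h''$ is bounded and $|n_*-x_*K|\le1$, Taylor's formula gives
\[
h\Big(\frac jK\Big)=\frac{j-n_*}{K\sigma^2}+\cO\Big(\frac1K+\frac{(j-n_*)^2}{K^2}\Big).
\]
Summing the $|k|$ increments of $s$ between $n_*$ and $n$ gives \eqref{taylor}. Now $\varepsilon_k=\frac{k^2}K\big(\frac1{|k|}+\frac{|k|}K\big)$ for $k\ne0$. So there are $k_0$ and $\delta\in(0,1)$ such that $s_n\ge k^2/(4K\sigma^2)$ for $k_0\le|k|\le\lceil\delta K\rceil$. By convexity $s_n/|k|$ is nondecreasing in $|k|$ on each side of $n_*$. This gives \eqref{lower} with $\kappa=\delta/(4\sigma^2)$.
\end{proof}

\begin{lemma}\label{lem:tau}
We have $\sum_{n>2n_*}\pi_n(u_n-u_*)\le C$ and $\tau\le C\log K$.
\end{lemma}

\begin{proof}
Let $k\ne0$. The ratio $|u_n-u_*|/r_n$ is a sum of $|k|$ terms $e^{s_j-s_n}$, with $j$ between $n$ and $n_*$. If $|k|<k_0$, it is bounded, by \eqref{taylor}. If $|k|\ge k_0$, convexity gives $s_j-s_n\le-|n-j|\,s_n/|k|$, so the ratio is at most
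$\sum_{i\ge0}e^{-is_n/|k|}\le1+|k|/s_n$. Using \eqref{lower}, we get in both cases
\[
\pi_n|u_n-u_*|\le\frac C{\mu_n}\Big(1+\frac K{|k|}\Big).
\]
For $n>2n_*$ this is at most $C/\mu_n$, and
$\sum_{n>2n_*}1/\mu_n\le\int_{2n_*/K}^\infty\frac{\mathrm dx}{x\tm(x)}\le C$ by (A3). For $n\le2n_*$ it is at most
\[
\frac{CK}{n|k|}\le C\Big(\frac1n+\frac1{|k|}\Big),
\]
because $\mu_n\ge n\tm(0)$ and $n+|k|\ge n_*$. These terms add up to $\cO(\log K)$.
\end{proof}

\begin{lemma}\label{lem:gauss}
We have $\sum_{n\ge1}|\pi_n/\pi_*-g_n|\le C$. Both $\sum_{n\ge1}g_n$ and $Z/\pi_*$ are equal to $\sigma\sqrt{2\pi K}+\cO(1)$.
\end{lemma}

\begin{proof}
We have $\pi_n/\pi_*=(\mu_*/\mu_n)e^{-s_n}$. Let us check that $|\mu_*/\mu_n-1|\le C\varepsilon_k$, using that $\log\tm$ is Lipschitz by (A3). If $k\ge0$, then $0\le1-\mu_*/\mu_n\le\log(\mu_n/\mu_*)\le Ck/K$. If $k<0$, then
\[
1\le\frac{\mu_*}{\mu_n}\le\Big(1+\frac{|k|}n\Big)e^{C|k|/K}\le1+C\,\frac{|k|}n.
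\]
Here $|k|/n\le2|k|/n_*$ when $n\ge n_*/2$, and $|k|/n\le|k|\le4|k|^3/n_*^2$ otherwise. This proves the claim.

Since $|e^{-x}-e^{-y}|\le|x-y|\max(e^{-x},e^{-y})$, Lemma \ref{lem:s} now gives
\[
\Big|\frac{\pi_n}{\pi_*}-g_n\Big|\le C\varepsilon_k\max(e^{-s_n},g_n)
\le C\varepsilon_k\big(e^{-\kappa k^2/K}+e^{-\kappa|k|}\big).
\]
(For $|k|<k_0$ the last step holds because $s_n$ is bounded.) The sum of the right-hand side over $k\in\mathbb Z$ is $\cO(1)$, as $\sum_k|k|^ie^{-\kappa k^2/K}=\cO(K^{(i+1)/2})$ for $i=1,3$. Finally, comparison with the Gaussian integral gives $\sum_{n\ge1}g_n=\sigma\sqrt{2\pi K}+\cO(1)$, and the estimate of $Z/\pi_*$ follows.
\end{proof}

\begin{lemma}\label{lem:const}
We have
\[
\pi_*=\frac{\sqrt q\,e^{cK}}{Kx_*\tl(x_*)}\Big(1+\cO\Big(\frac1K\Big)\Big),
\qquad u_*=\frac1{1-q}+\cO\Big(\frac1K\Big).
\]
\end{lemma}

\begin{proof}
Since $h''$ is bounded and $h=\cO(1/K)$ on $[n_*/K,x_*]$, the trapezoidal rule gives
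\begin{align*}
\log r_*=\sum_{j=1}^{n_*-1}h\Big(\frac jK\Big)
&=K\int_0^{n_*/K}h(x)\,\mathrm dx-\frac{h(0)+h(n_*/K)}2+\cO\Big(\frac1K\Big)\\
&=-cK-\frac{\log q}2+\cO\Big(\frac1K\Big).
\end{align*}
As $\mu_*=Kx_*\tl(x_*)+\cO(1)$, the estimate of $\pi_*=1/(\mu_*r_*)$ follows.

Let $1\le j\le n_*$. The sequence $\log r_j$ is convex and vanishes at $j=1$. So for large $K$ we have $r_j\le r_*^{(j-1)/(n_*-1)}\le\theta^{j-1}$, where $\theta=e^{-c/(2x_*)}<1$. Moreover
\[
0\le\log\frac{r_j}{q^{j-1}}=\sum_{i=1}^{j-1}\Big(h\Big(\frac iK\Big)-h(0)\Big)\le\frac{Cj^2}K.
\]
Using $1-e^{-x}\le x$, we get $0\le r_j-q^{j-1}\le Cj^2\theta^{j-1}/K$. Summing over $j\le n_*$ gives the estimate of $u_*$.
\end{proof}

\end{document}
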